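\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{key}{Keywords}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}

\title{\sc Maximal $L^p$ regularity for the heat equation under a monotone boundary law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat equation with the boundary condition $-\partial_\nu u\in\beta(u)$, where $\beta$ is a maximal monotone graph. By a classical theorem of Brezis, a source in $L^2$ gives a solution with $\partial_tu$ and $D^2u$ in $L^2$. We determine, in every dimension, the exponents $p$ which can replace $2$ in this statement. It holds for all graphs exactly when $1<p\leq2$, with a constant independent of the graph. For the Signorini condition it holds exactly when $1<p<4$. For general graphs we also obtain weighted estimates when $p\geq 2$, and $W^{2,p}$ estimates for the stationary problem when $1<p\leq 2$.
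\end{abstract}

\begin{key}
Maximal Regularity, Monotone Boundary Conditions, Parabolic Signorini Problem, Free Boundary Problems.
\end{key}

\section{Introduction}

\subsection{Statement of the results}

Fix a smooth bounded domain $\Omega\subset\R^N$, $N\geq2$, with outer normal $\nu$, and write $\Omega_T=\Omega\times(0,T)$. By a \emph{boundary law} we mean a maximal monotone graph $\beta\subset\R\times\R$ with $0\in\beta(0)$. We study the problem
\begin{equation}\label{eq:P}
\left\{\begin{array}{ll}
\partial_tu-\Delta u=f&\text{in }\Omega_T,\\
-\partial_\nu u\in\beta(u)&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=0&\text{in }\Omega.
\end{array}\right.
\end{equation}
It includes the Dirichlet, Neumann and Robin conditions, as well as the models of radiation, temperature control and semipermeable walls \cite{DL}. Brezis \cite{B1,B2} proved that for $f\in L^2$ there is a unique solution in $W^{2,1}_2(\Omega_T)$. Here $W^{2,1}_p$ is the space of functions with $u,\nabla u,D^2u,\partial_tu\in L^p$, and the boundary condition is understood almost everywhere, for the traces. Our first result decides what happens for the other exponents.

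\begin{teo}\label{teo:general}
Let $1<p\leq2$. For every boundary law $\beta$ and every $f\in L^p(\Omega_T)$, problem \eqref{eq:P} has a unique solution $u\in W^{2,1}_p(\Omega_T)$, and
\begin{equation}\label{eq:MR}
\|u\|_{W^{2,1}_p(\Omega_T)}\leq C\|f\|_{L^p(\Omega_T)},
\end{equation}
where $C$ depends only on $\Omega$, $T$ and $p$. On the other hand, there are a bounded continuous law $\beta$ and a source $f\in C^\infty(\overline{\Omega_T})$ whose solution belongs to $W^{2,1}_p(\Omega_T)$ for no $p>2$.
\end{teo}

The Signorini law is given by $\beta_S(0)=(-\infty,0]$, $\beta_S(s)=\{0\}$ for $s>0$, and $\beta_S(s)=\emptyset$ for $s<0$. It corresponds to the conditions
\begin{equation}\label{eq:Sig}
u\geq0,\qquad\partial_\nu u\geq0,\qquad u\,\partial_\nu u=0\qquad\text{on }\partial\Omega\times(0,T).
\end{equation}
For this law the range of exponents is larger.

\begin{teo}\label{teo:signorini}
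Let $\beta=\beta_S$ and $1<p<4$. For every $f\in L^p(\Omega_T)$, problem \eqref{eq:P} has a unique solution $u\in W^{2,1}_p(\Omega_T)$, and \eqref{eq:MR} holds. On the other hand, there is $f\in L^\infty(\Omega_T)$ whose solution is not in $W^{2,1}_4(\Omega_T)$.
\end{teo}

For a general law, the loss of integrability above $p=2$ can be compensated by a weight. Let $L^p_\mu$ and $W^{2,1}_{p,\mu}$ be the spaces defined by the measure $\text{dist}(x,\partial\Omega)^\mu\,dx\,dt$.

\begin{teo}\label{teo:weighted}
Let $p\geq2$ and $p-2<\mu<p-1$. Then the first assertion of Theorem \ref{teo:general} holds with $L^p_\mu$ and $W^{2,1}_{p,\mu}$ in place of $L^p$ and $W^{2,1}_p$, and with $C=C(\Omega,T,p,\mu)$. It fails when $0\leq\mu<p-2$.
\end{teo}

\noindent\textbf{Notations.} We set $|D^{2,1}u|=|D^2u|+|\partial_tu|$. Near a flat boundary we write $x=(x',x_N)$ and $z=(x',t)$, and we regard functions as depending on $(z,x_N)$. Their values at $x_N=0$ are written $v(z)$. With $\|z\|=\max\{|x_1|,\dots,|x_{N-1}|,|t|^{1/2}\}$, let
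$$
Q'_r(z_0)=\{z:\ \|z-z_0\|<r\},\qquad Q_r(z_0)=Q'_r(z_0)\times(0,r).
$$
The center is omitted when it is the origin. The letter $\ell$ always denotes an affine function of $x$, independent of $t$. Finally, $\tau_hv(z,x_N)=v(z+h,x_N)-v(z,x_N)$.

\begin{rem}
(a) For general laws, the $L^2$ theory is due to Brezis \cite{B1,B2} (see also \cite[Chapter 3]{G}), and the $L^1$ theory of the stationary problem to Brezis and Strauss \cite{BS}. The latter gives estimates for first derivatives. We know of no earlier estimate of the form \eqref{eq:MR} with $p\neq2$ for an arbitrary law, even in the stationary case, which we treat in Corollary \ref{coro:elliptic}.

(b) For the parabolic Signorini problem with regular data, H\"older continuity of $\nabla u$ goes back to Athanasopoulos \cite{A} and to Arkhipova and Uraltseva \cite{AU}. Danielli, Garofalo, Petrosyan and To \cite{DGPT} found the optimal exponent and described the free boundary, extending the stationary results of \cite{AC,ACS}. Bounds for $\partial_tu$ are obtained in \cite{PZ,ACM} when the data are differentiable in time. To our knowledge, \eqref{eq:MR} was available for this problem only with $p=2$. Theorem \ref{teo:signorini} assumes nothing about the contact set. Its proof uses \cite{AU,DGPT} only for auxiliary solutions with zero source.

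(c) Nonzero obstacles, boundary fluxes and initial data are covered by Corollary \ref{coro:data}.
\end{rem}

As in the perturbation method of Caffarelli \cite{C} and Caffarelli and Peral \cite{CP}, we compare $u$ at every scale with a solution having zero source. The comparison is made only in $L^1$, and no derivative of the difference is estimated. We then iterate a sum of distances from affine functions, of the kind used by Dorronsoro \cite{D} to describe Besov spaces. The main new estimate is Proposition \ref{prop:RH}, a reverse H\"older inequality modulo affine functions which is uniform in the law. For the Signorini law we use instead the gap in the values of the frequency function and the dimension of the set where the frequency is lowest. The way in which compactness turns this information into a contraction is borrowed from the study of singular sets by Han, Hardt and Lin \cite{HHL}.

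\subsection{Model singularities and heuristic considerations}

Two stationary examples in the variable $\zeta=x_1+ix_N$ explain the thresholds. The function $\text{Re}\,\zeta^{3/2}$ satisfies the Signorini conditions on $\{x_N=0\}$, and its second derivatives have size $|\zeta|^{-1/2}$. This is the classical obstruction at $p=4$, going back to Shamir \cite{S}.

For the second example take $\eps>0$ small and $\delta=e^{-1/(2\eps)}$, and let $v$ be a harmonic function with
$$
\partial_1v-i\partial_Nv=1+\eps\log(\zeta+i\delta).
$$
On $\{x_N=0\}$ both $v$ and $\partial_Nv$ increase with $x_1$, so they are related by a monotone graph. In the unit half ball, the distance of $v$ from the affine functions is of order $\eps$. The same is true of $\|D^2v\|_{L^q}$ for $q<2$. However, $\|D^2v\|_{L^2}$ is of order $\sqrt\eps$, and $\|D^2v\|_{L^q}$ is unbounded as $\eps\to0$ for $q>2$. Thus the $L^2$ estimate has no local version modulo affine functions, and it cannot be the starting point of a perturbation argument. What survives in this example is that the flux $\partial_Nv$ has oscillation and total variation of order $\eps$. We shall see that a slightly weaker property holds for every monotone law.

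Section \ref{sec:prelim} collects known facts and introduces a decay property for solutions with zero source. We verify this property for smooth laws in Section \ref{sec:general}, and for the Signorini law in Section \ref{sec:signorini}. In Section \ref{sec:iteration} we deduce the estimates stated above. The counterexamples are in Section \ref{sec:optimality}, and Section \ref{sec:applications} contains two applications.

\section{Preliminaries}\label{sec:prelim}

\begin{teo}[Brezis \cite{B1,B2}]\label{teo:brezis}
Let $\beta$ be a boundary law. For $f\in L^2(\Omega)$ there is a unique $u\in H^2(\Omega)$ with $u-\Delta u=f$ and $-\partial_\nu u\in\beta(u)$, and $\|u\|_{H^2}\leq C(\Omega)\|f\|_{L^2}$. For $f\in L^2(\Omega_T)$, problem \eqref{eq:P} has a unique solution $u\in W^{2,1}_2(\Omega_T)$. It satisfies $\|\partial_tu\|_{L^2}\leq\|f\|_{L^2}$ and $\|u(t)\|_{L^2}\leq\int_0^t\|f(s)\|_{L^2}\,ds$.
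\end{teo}

In particular \eqref{eq:MR} holds for $p=2$. We denote by $\cB$ the class of laws given by smooth, nondecreasing, globally Lipschitz functions. For such laws, weak solutions are smooth up to the boundary wherever the source is smooth. For this fact and for the linear parabolic estimates used below we refer to \cite{LSU}.

We shall use the $L^1$ contraction principle (cf.\ \cite{BS}) in the following form. If $w\in W^{2,1}_q(\Omega_T)$ for some $q>1$, $w(\cdot,0)=0$, and $w\,\partial_\nu w\leq0$ on the lateral boundary, then
\begin{equation}\label{eq:L1}
\sup_t\|w(t)\|_{L^1(\Omega)}\leq\|\partial_tw-\Delta w\|_{L^1(\Omega_T)}.
\end{equation}
Indeed, let $\phi(s)=s/\sqrt{s^2+\eps^2}$. The inequality $\int_\Omega\phi(w)\Delta w\leq\int_{\partial\Omega}\phi(w)\partial_\nu w$ holds for smooth $w$, and hence in $W^{2,q}(\Omega)$. Multiplying $\partial_tw-\Delta w$ by $\phi(w)$ and letting $\eps\to0$ gives \eqref{eq:L1}. In the stationary case the same argument gives $\|w\|_{L^1}\leq\|w-\Delta w\|_{L^1}$. By monotonicity these bounds apply to the difference of two solutions. For $0\leq\mu<p-1$ we have $L^p_\mu\subset L^q$ for some $q>1$, so all our uniqueness statements follow.

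Let $\cA$ be the set of symmetric matrices of order $N-1$ with eigenvalues in $[1/2,2]$. For $A\in\cA$ set
$$
L_A=\partial_t-\sum_{i,j<N}A_{ij}\partial_{ij}-\partial_N^2,
$$
and let $L_A^*$ be its formal adjoint. A linear change of $x'$ turns $L_A$ into the heat operator.

\begin{defin}
A \emph{local solution} in $Q_R$ for the law $\beta$ is a function $v\in L^1(Q_R)$, belonging to $W^{2,1}_2(Q_r)$ for all $r<R$, such that $v$ and $\nabla v$ are continuous up to $Q'_R$ and, for some $A\in\cA$,
$$
L_Av=0\quad\text{in }Q_R,\qquad\partial_Nv\in\beta(v)\quad\text{on }Q'_R.
$$
\end{defin}

\begin{lemma}[Kato's inequality]\label{lemma:kato}
Let $L_Ay=0$ in $Q_R$, with $y$ and $\nabla y$ continuous up to $Q'_R$. Let $\chi\geq0$ be smooth, even in $x_N$, and compactly supported in $Q'_R\times(-R,R)$. Then
$$
\int_{Q'_R}\chi\,\text{\rm sign}(y)\,\partial_Ny\leq-\int_{Q_R}|y|\,L_A^*\chi.
$$
In particular, if $y\,\partial_Ny\geq0$ on $Q'_R$, then the even extension of $|y|$ is a subsolution of $L_A$.
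\end{lemma}
\begin{proof}
We have $L_A\sqrt{y^2+\eps^2}\leq0$. Multiply by $\chi$, integrate by parts and let $\eps\to0$.
\end{proof}

\begin{lemma}[Comparison]\label{lemma:comparison}
Let $\beta\in\cB$ or $\beta=\beta_S$, and let $u\in W^{2,1}_2(Q_3)$ satisfy $\partial_Nu\in\beta(u)$ on $Q'_3$. For every $A\in\cA$ there is a local solution $v$ in $Q_2$, for the same law, such that
$$
\|u-v\|_{L^1(Q_2)}\leq8\|L_Au\|_{L^1(Q_2)}.
$$
\end{lemma}
\begin{proof}
If $\beta\in\cB$, solve $L_Aw=L_Au$ in $Q_2$, with $\partial_Nw=\beta(u)-\beta(u-w)$ on $Q'_2$ and $w=0$ on the rest of the parabolic boundary. The boundary term is Lipschitz and nondecreasing in $w$, and vanishes at $w=0$. Hence a weak solution exists \cite[Chapter 2]{L}. Testing with $\phi(w)$ as above gives $\sup_t\|w(t)\|_{L^1}\leq\|L_Au\|_{L^1(Q_2)}$, and we take $v=u-w$.

If $\beta=\beta_S$, let $\chi$ be a cutoff as in Lemma \ref{lemma:kato}, with $R=3$ and $\chi=1$ on $Q_2$. Choose a smooth bounded domain $G\subset\{x_N>0\}$ containing $(-3,3)^{N-1}\times(0,3)$. The function $\chi u$ satisfies the Signorini conditions on $\partial G$, with the conormal derivative of $L_A$, and vanishes at $t=-9$. By Theorem \ref{teo:brezis} there is $v\in W^{2,1}_2(G\times(-9,9))$ with the same boundary and initial conditions, such that $L_Av=0$ in $Q_2$ and $L_Av=L_A(\chi u)$ elsewhere. The estimate follows from \eqref{eq:L1}. The continuity of $v$ and $\nabla v$ is the known result recalled in Theorem \ref{teo:DGPT}(i) below.
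\end{proof}

From now on $1<p<\infty$ and $0\leq\mu<p-1$. To a cube $I=Q'_r(z)$ we associate $I^*=Q_{2r}(z)$ and the seminorms
$$
\omega(v,I)=r^{-N-2}\inf_\ell\|v-\ell\|_{L^1(I^*)},\qquad a(v,I)=r^{\frac{N+2+\mu}{p}-2}\,\omega(v,I).
$$
Up to a null set, $I$ splits into $2^{N+1}$ cubes of radius $r/2$. Repeating this $k$ times we obtain the family $\cD_k(I)$ of its dyadic subcubes of generation $k$. They satisfy $J^*\subset I^*$. We write $I_0=Q'_1$, and we note that $J^*\subset Q_{3/2}$ for $J\in\cD_k(I_0)$ and $k\geq1$.

\begin{defin}
A class of laws has the \emph{decay property} $(D_{p,\mu})$ if there is $m\geq1$ such that the following holds. For every law in the class and every local solution $v$ in $Q_2$, there is a partition $\cF$ of $I_0$ into dyadic subcubes of generations between $1$ and $m$ with
\begin{equation}\label{eq:decay}
\Big(\sum_{J\in\cF}a(v,J)^p\Big)^{1/p}\leq\frac14\,a(v,I_0).
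\end{equation}
\end{defin}

The parabolic Poincar\'e inequality gives, for a cube $J$ of radius $\rho$ and $1<q<\infty$,
\begin{equation}\label{eq:poincare}
\rho^{N+2}\big(\rho^{-2}\omega(v,J)\big)^q\leq C\int_{J^*}|D^{2,1}v|^q.
\end{equation}
The sets $J^*$ with $J\in\cD_m(I_0)$ have bounded overlap and lie in $\{x_N<2^{1-m}\}$. Using \eqref{eq:poincare} with exponent $p$ and then H\"older's inequality, we obtain
\begin{equation}\label{eq:layer}
\sum_{J\in\cD_m(I_0)}a(v,J)^p\leq C\,2^{-m(\mu+1-p/q)}\,\|D^{2,1}v\|^p_{L^q(Q_{3/2})},\qquad p<q\leq\infty.
\end{equation}

\section{Estimates for local solutions under an arbitrary law}\label{sec:general}

Subtracting a tangential linear function from a solution destroys the boundary condition. Nevertheless the following bounds hold, however large the slope of that function is.

\begin{lemma}\label{lemma:sup}
For $1\leq R<2$ there is $C=C(N,R)$ such that, for every law, every local solution $v$ in $Q_2$ and every $\ell$,
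$$
\sup_{Q_R}|v-\ell|+\sup_{Q'_R}|\partial_N(v-\ell)|\leq C\|v-\ell\|_{L^1(Q_2)}.
$$
\end{lemma}
\begin{proof}
Write $g=\partial_Nv$ on $Q'_2$. We use the law only through the inequality
\begin{equation}\label{eq:mono}
(v(z)-v(\tilde z))(g(z)-g(\tilde z))\geq0,\qquad z,\tilde z\in Q'_2.
\end{equation}
It is preserved when we multiply $v$ by a constant or subtract an affine function of $x_N$. We may therefore assume that $\ell=\Lambda\,e\cdot x'$, with $\Lambda\geq0$ and $|e|=1$, and that $w=v-\ell$ has norm $1$ in $L^1(Q_2)$.

Let $\delta=(2-R)/10$. Choose a smooth function $\eta\geq0$ of $h=(h',h_t)$, with integral $1$ and $C^2$ norm at most $C$, supported in $\{h\in Q'_\delta:\ e\cdot h'\geq\delta/4\}$.

\smallskip
\noindent STEP 1. Averages are bounded up to the boundary.

For $z\in Q'_{2-\delta}$ let $\varphi_\pm(s)=\int w(z\pm h,s)\eta(h)\,dh$. Since $L_Aw=0$, an integration by parts in $h$ gives
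$$
|\varphi_\pm(s)|+|\varphi_\pm''(s)|\leq C\int_{Q'_2}|w(\cdot,s)|.
$$
Hence $\varphi_\pm$ and $\varphi_\pm''$ are bounded in $L^1(0,2)$, so that $\varphi_\pm$ and $\varphi'_\pm$ are uniformly bounded. In particular
\begin{equation}\label{eq:averages}
\Big|\int w(z\pm h,s)\eta(h)\,dh\Big|+\Big|\int g(z\pm h)\eta(h)\,dh\Big|\leq C,\qquad0\leq s<2.
\end{equation}

\noindent STEP 2. The bound for $w$.

Let $h\in Q'_\delta$. By \eqref{eq:mono} and Lemma \ref{lemma:kato}, the even extension of $|\tau_hv|-\Lambda|e\cdot h'|$ is a subsolution. It is at most $|\tau_hw|$, whose norm in $L^1(Q_{2-\delta})$ is at most $2$. The local maximum principle gives
$$
|\tau_hv|\leq\Lambda|e\cdot h'|+C\qquad\text{in }Q_{2-2\delta}.
$$
For $h$ in the support of $\eta$ we have $e\cdot h'>0$. Applying the last bound to $h$ and to $-h$ we find
$$
w(z+h,s)-C\leq w(z,s)\leq w(z-h,s)+C.
$$
We integrate against $\eta$ and use \eqref{eq:averages}, obtaining $|w|\leq C_1$ in $Q_{2-2\delta}$.

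\smallskip
\noindent STEP 3. The bound for $g$.

Let $z_0=(x'_0,t_0)\in Q'_R$. Suppose first that $\Lambda\delta/4>2C_1$. Then $v(z_0-h)<v(z_0)<v(z_0+h)$ on the support of $\eta$, and \eqref{eq:mono} gives $g(z_0-h)\leq g(z_0)\leq g(z_0+h)$. So $|g(z_0)|\leq C$ by \eqref{eq:averages}.

Otherwise $\Lambda$ is bounded, and $|v|\leq C_2$ in $Q_{2-2\delta}$. With $K=2C_2/\delta^2$, consider
$$
\psi=K\big(|x'-x'_0|^2+t_0-t+(2N+1)x_N-2Nx_N^2\big)
$$
on $\overline{Q_\delta(z_0)}\cap\{t\leq t_0\}$. There $\psi\geq0$ and $L_A\psi\geq3K$. Moreover $\psi\geq2C_2$ on the bottom, on the lateral faces and on $\{x_N=\delta\}$. The function $v-v(z_0)-\psi$ vanishes at $(z_0,0)$. By the maximum principle it attains a nonnegative maximum at a point $(z_1,0)$, and we take $z_1=z_0$ if this maximum is zero. At that point $g(z_1)\leq(2N+1)K$. If $z_1\neq z_0$, then $v(z_1)>v(z_0)$, and so $g(z_0)\leq g(z_1)$. In both cases $g(z_0)\leq(2N+1)K$. The same argument for $-v$ gives the lower bound.
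\end{proof}

The next proof bounds the differences of the flux through Kato's inequality. This idea is familiar from the $BV$ estimates for the obstacle problem \cite{BK}. Here the slope of $\ell$ drops out of the resulting bound.

\begin{prop}\label{prop:RH}
Let $0<\alpha<1$ and $1<q<2$. For every $\beta\in\cB$, every local solution $v$ in $Q_2$ and every $\ell$,
$$
\|v-\ell\|_{C^{\alpha,\alpha/2}(Q_{3/2})}+\|D^{2,1}v\|_{L^q(Q_{3/2})}\leq C(N,\alpha,q)\,\|v-\ell\|_{L^1(Q_2)}.
$$
\end{prop}
\begin{proof}
We may assume that $\alpha>q-1$ and that $w=v-\ell$ has norm $1$ in $L^1(Q_2)$. Let $g=\partial_Nw$ on $Q'_2$. By Lemma \ref{lemma:sup}, $|w|\leq C$ in $Q_{1.9}$ and $|g|\leq C$ on $Q'_{1.9}$. Locally, $w$ is then the sum of a single layer potential with bounded density and of a bounded solution with zero Neumann data. Hence
\begin{equation}\label{eq:holder}
\|w\|_{C^{\alpha,\alpha/2}(Q_{1.8})}\leq C.
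\end{equation}

Let $\|h\|<0.1$. Since $\beta$ is a nondecreasing function and $\tau_hg=\tau_h\beta(v)$, we have $\text{sign}(\tau_hv)\,\tau_hg=|\tau_hg|$. Apply Lemma \ref{lemma:kato} to $y=\tau_hv$, with $R=1.7$ and $\chi=1$ on $Q_{1.6}$. The function $\tau_h\ell$ is constant, and $\int_{Q_{1.7}}L_A^*\chi=0$. Therefore
$$
\int_{Q'_{1.6}}|\tau_hg|\leq-\int_{Q_{1.7}}\big(|\tau_hv|-|\tau_h\ell|\big)L_A^*\chi\leq C\sup_{Q_{1.7}}|\tau_hw|\leq C\|h\|^\alpha.
$$
As $g$ is bounded, the same estimate holds for the integral of $|\tau_hg|^q$. Since $|Q'_r|$ is proportional to $r^{N+1}$ and $\alpha>q-1$, it follows that
$$
\int_{Q'_{1.6}}\int_{Q'_{1.6}}\frac{|g(z)-g(\tilde z)|^q}{\|z-\tilde z\|^{N+q}}\,dz\,d\tilde z\leq C.
$$
Thus $g$ is bounded in $W_q^{1-1/q,\,(1-1/q)/2}(Q'_{1.6})$, the space of Neumann traces of $W^{2,1}_q$ functions. The local $L^q$ estimate for the linear Neumann problem \cite[Chapter IV]{LSU} bounds $w$ in $W^{2,1}_q(Q_{3/2})$. Together with \eqref{eq:holder}, this is the assertion.
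\end{proof}

\begin{coro}\label{coro:decayB}
The class $\cB$ has the property $(D_{p,\mu})$ whenever $0\leq\mu<p-1$ and $\mu>p-2$.
\end{coro}
\begin{proof}
If $a(v,I_0)=0$, then $v$ is affine and there is nothing to prove. Otherwise normalize so that $a(v,I_0)=1$, and take $\cF=\cD_m(I_0)$ and $\rho=2^{-m}$.

If $p<2$, use \eqref{eq:layer} and Proposition \ref{prop:RH} with $p<q<2$, and choose $m$ large. If $p\geq2$, the H\"older bound gives $\omega(v,J)\leq C\rho^\alpha$ for $J\in\cF$. By \eqref{eq:poincare},
$$
\sum_{J\in\cF}a(v,J)^p\leq C\rho^{\mu-(2-\alpha)(p-q)}\sum_{J\in\cF}\rho^{N+2}\big(\rho^{-2}\omega(v,J)\big)^q\leq C\rho^{\mu-(2-\alpha)(p-q)}.
$$
The exponent is positive when $\alpha$ is close to $1$ and $q$ is close to $2$. Again we choose $m$ large.
\end{proof}

\section{Decay under the Signorini law: covering the free boundary}\label{sec:signorini}

Throughout this section $\beta=\beta_S$, $\mu=0$ and $1<p<4$. We need the following results on solutions with zero source.

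\begin{teo}[\cite{AU,DGPT}]\label{teo:DGPT}
Let $A\in\cA$, and let $v\in W^{2,1}_2(Q_R)$ satisfy $L_Av=0$ in $Q_R$ and $\partial_Nv\in\beta_S(v)$ on $Q'_R$.
\begin{itemize}
\item[(i)] For $r<R$, the function $v$ belongs to the parabolic H\"older space $H^{3/2,3/4}(\overline{Q_r})$. Its norms in this space and in $W^{2,1}_2(Q_r)$ are at most $C(N,r,R)\sup_{Q_R}|v|$.
\item[(ii)] Let $\Gamma$ be the boundary of $\{v=\partial_Nv=0\}$ relative to $Q'_R$. At each point of $\Gamma$ the frequency is either $3/2$ or at least $2$. The set $\Gamma_{3/2}$ of points of the first kind is covered by countably many graphs. In suitable tangential coordinates, each has the form $x_{N-1}=\varphi(x_1,\dots,x_{N-2},t)$, with $\varphi$ Lipschitz for the parabolic distance. At a point $z$ of the second kind, $\sup_{Q_r(z)}|v|=O(r^\gamma)$ as $r\to0$, for every $\gamma<2$.
\end{itemize}
\end{teo}

In \cite{DGPT} the frequency is defined on backward cylinders. The growth bound in (ii) extends forward in time because the even extension of $|v|$ is a subsolution: one compares it with the solution having initial datum $C|x-x_0|^\gamma$. All we use about $\Gamma_{3/2}$ is that its Hausdorff dimension for the parabolic distance is at most $N$. The whole of $Q'_R$ has dimension $N+1$.

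\begin{lemma}\label{lemma:cover}
Let $v$ be a local solution in $Q_{7/4}$ and let $\eps>0$. There is a finite partition $\cF$ of $I_0$ into dyadic subcubes of positive generation such that $\sum_{J\in\cF}a(v,J)^p<\eps$.
\end{lemma}
\begin{proof}
Fix $\gamma\in(2-1/p,2)$ and $\eps'>0$. Near a point outside $\Gamma$, the function $v$ satisfies a homogeneous Dirichlet or Neumann condition, so it is smooth. In view of (ii), every $z\in\overline{I_0}\setminus\Gamma_{3/2}$ therefore admits an $\ell$ with $\sup_{Q_r(z)}|v-\ell|=O(r^\gamma)$. If a dyadic cube $J$ of radius $\rho$ contains $z$ in its closure, then $J^*\subset Q_{3\rho}(z)$. For $\rho$ small enough, depending on $z$, we get
\begin{equation}\label{eq:good}
a(v,J)^p\leq C_z\,\rho^{N+2-(2-\gamma)p}\leq\eps'|J|.
\end{equation}
Fix such a radius for each $z$, and select all cubes of that radius whose closure contains $z$. Their closures cover a neighborhood of $z$ in $\overline{I_0}$.

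By (i), every dyadic subcube $J$ of radius $\rho\leq1/2$ satisfies $\omega(v,J)\leq C_v\rho^{3/2}$, and so
$$
a(v,J)^p\leq C_v\,\rho^{N+2-p/2}.
$$
Since $p<4$, the exponent exceeds $N$. Hence $\Gamma_{3/2}\cap\overline{I_0}$ can be covered by countably many open cubes of dyadic radii $\rho_i\leq1/2$, with $\sum_i\rho_i^{N+2-p/2}<\eps'$. For each $i$, select the dyadic subcubes of $I_0$ of radius $\rho_i$ which meet the $i$-th open cube. There are at most $C(N)$ of them. The sum of $a(v,J)^p$ over the cubes selected in this second way is thus at most $C_v\eps'$.

By compactness, the closures of finitely many selected cubes cover $\overline{I_0}$. The maximal ones among these form a partition $\cF$. Since they are disjoint, \eqref{eq:good} gives $\sum_{J\in\cF}a(v,J)^p\leq(|I_0|+C_v)\eps'$. It remains to take $\eps'$ small.
\end{proof}

\begin{prop}\label{prop:decayS}
The class $\{\beta_S\}$ has the property $(D_{p,0})$ for $1<p<4$.
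\end{prop}
\begin{proof}
Let $v$ be a local solution in $Q_2$. We may assume that $a(v,I_0)=\|v-\ell\|_{L^1(Q_2)}=1$ for some $\ell$. By Lemma \ref{lemma:sup},
\begin{equation}\label{eq:close}
|v-\ell|\leq C\quad\text{in }Q_{7/4},\qquad|\partial_Nv-\partial_N\ell|\leq C\quad\text{on }Q'_{7/4}.
\end{equation}

\noindent CASE 1. The functions $v$ and $\partial_Nv$ have no common zero in $Q'_{5/3}$.

The disjoint open sets $\{v>0\}$ and $\{\partial_Nv<0\}$ cover $Q'_{5/3}$, so one of them contains it. Then $v-\ell$ has either constant Neumann data or affine Dirichlet data on $Q'_{5/3}$, and these data are bounded by \eqref{eq:close}. Linear estimates give $|D^{2,1}v|\leq C$ in $Q_{3/2}$. By \eqref{eq:layer} with $q=\infty$, inequality \eqref{eq:decay} holds for $\cF=\cD_{m_1}(I_0)$, where $m_1$ depends only on $N$ and $p$.

\smallskip
\noindent CASE 2. There is $z_0\in Q'_{5/3}$ with $v(z_0)=\partial_Nv(z_0)=0$.

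By \eqref{eq:close}, $|\ell(z_0)|+|\partial_N\ell|\leq C$. Since $v\geq0$ on $Q'_{7/4}$, we also have $\ell\geq-C$ there. As $z_0$ is at a fixed distance from the boundary of this cube, the tangential slope of $\ell$ is bounded too. Thus $|v|\leq C_0$ in $Q_{7/4}$, with $C_0=C_0(N)$.

Let $\mathcal K\subset C(\overline{Q_{3/2}})$ consist of the restrictions of all local solutions in $Q_{7/4}$ which are bounded by $C_0$. It is compact, by Theorem \ref{teo:DGPT}(i) and the compactness of $\cA$. For a fixed finite partition $\cF$ into subcubes of positive generation, the condition $\sum_{J\in\cF}a(v,J)^p<4^{-p}$ defines an open subset of $\mathcal K$. By Lemma \ref{lemma:cover} these subsets cover $\mathcal K$, so finitely many of them suffice. Let $m_2$ be the largest generation occurring in the corresponding partitions. The property holds with $m=\max\{m_1,m_2\}$.
\end{proof}

\section{Proof of the main estimates: iteration over the scales}\label{sec:iteration}

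\begin{prop}\label{prop:iteration}
Suppose that one of the classes $\cB$ and $\{\beta_S\}$ has the property $(D_{p,\mu})$, and let $\beta$ belong to that class. Let $\Omega'=\Omega\times(-1,2)$, let $u\in W^{2,1}_2(\Omega')$ satisfy $-\partial_\nu u\in\beta(u)$, and set $f=\partial_tu-\Delta u$. For all $r_0>0$ small enough, depending on $\Omega$,
\begin{equation}\label{eq:main}
\|D^{2,1}u\|_{L^p_\mu(\Omega\times(0,1))}\leq CE+C(r_0)\,\big\||f|+|\nabla u|+|u|\big\|_{L^p_\mu(\Omega')},
\end{equation}
where $E=r_0\|D^2u\|_{L^p_\mu(\Omega')}$. If $\mu=0$, we may take instead $E=\|D^2u\|_{L^q(\Omega')}$, for any $q>1$ with $0\leq\frac1q-\frac1p<\frac1{N+2}$. The constants do not depend on $u$ or $\beta$, and $C$ does not depend on $r_0$.
\end{prop}
\begin{proof}
At distance greater than $r_0/2$ from $\partial\Omega$ we use the interior estimates. We cover $\partial\Omega$ by compact pieces of finitely many charts in boundary normal coordinates, so that $x_N$ is the distance from $\partial\Omega$. In each chart
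\begin{equation}\label{eq:chart}
\partial_tu-\sum_{i,j<N}a^{ij}(x)\partial_{ij}u-\partial_N^2u=F,\qquad\partial_Nu\in\beta(u)\ \text{ on }\{x_N=0\},
\end{equation}
where $|F|\leq|f|+C|\nabla u|$ and the $a^{ij}$ are smooth. Taking small charts, we may assume that $(a^{ij}(x))\in\cA$.

Fix a chart. Cover its compact piece times $[0,1]$ by a family $\cG_0$ of cubes of radius $r_0$ taken from a grid. Let $\cD$ consist of these cubes and all their dyadic subcubes. For $I\in\cD$ of radius $r$, set
$$
b(I)=r^{\frac{N+2+\mu}{p}}\,r^{-N-2}\int_{I^*}\big(|F|+r|D^2u|\big).
$$

\noindent STEP 1. A single cube.

Let $I=Q'_r(z)\in\cD$, and let $A$ be the value of $(a^{ij})$ at its center. Then $|L_Au|\leq|F|+Cr|D^2u|$ in $I^*$. Rescaling $I$ to $I_0$ replaces $\beta$ by $r\beta$, which is in the same class. Lemma \ref{lemma:comparison} gives a solution $v$ with zero source in $I^*$ such that
$$
a(u-v,J)\leq C\,b(I)\qquad\text{for all }J\in\cD_k(I),\quad0\leq k\leq m.
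$$
The decay property, applied to $v$, provides a partition $\cF(I)$ of $I$. By the triangle inequality,
$$
\Big(\sum_{J\in\cF(I)}a(u,J)^p\Big)^{1/p}\leq\frac14a(u,I)+C\,b(I),
$$
and therefore
\begin{equation}\label{eq:onestep}
\sum_{J\in\cF(I)}a(u,J)^p\leq\frac12a(u,I)^p+C\,b(I)^p.
\end{equation}

\noindent STEP 2. Summation.

Define $\cG_{k+1}=\bigcup_{I\in\cG_k}\cF(I)$ and $\cG=\bigcup_k\cG_k$. The families $\cG_k$ are finite, and no cube belongs to two of them. Summing \eqref{eq:onestep} over $\cG_0,\dots,\cG_k$ and letting $k\to\infty$, we get
$$
\sum_{I\in\cG}a(u,I)^p\leq2\sum_{I\in\cG_0}a(u,I)^p+C\sum_{I\in\cD}b(I)^p.
$$
Given $J\in\cD$, let $I$ be the smallest cube of $\cG$ containing it. Then $J$ is fewer than $m$ generations below $I$, since otherwise it would lie in a member of $\cF(I)$. Hence $a(u,J)\leq Ca(u,I)$, and each $I$ arises from a bounded number of cubes $J$. We conclude that
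\begin{equation}\label{eq:allcubes}
\sum_{I\in\cD}a(u,I)^p\leq C(r_0)\|u\|^p_{L^1(\Omega')}+C\sum_{I\in\cD}b(I)^p.
\end{equation}

\noindent STEP 3. The error terms.

For $I$ of radius $r$ let $W_I=I\times(r/2,r)$. These sets are pairwise disjoint. Up to a null set, they cover the layer $0<x_N<r_0$ above the cubes of $\cG_0$. Let $\mathcal M$ be the maximal operator over parabolic cubes, acting on functions extended by zero. The mean of a function $|H|$ over $I^*$ is at most $C\mathcal MH$ at every point of $W_I$. Since $0\leq\mu<p-1$, the weight $|x_N|^\mu$ is in the Muckenhoupt class $A_p$, and the weighted maximal inequality \cite{Cal} gives
$$
\sum_{I\in\cD}r^{N+2+\mu}\Big(r^{-N-2}\int_{I^*}|H|\Big)^p\leq C\int|x_N|^\mu(\mathcal MH)^p\leq C\|H\|^p_{L^p_\mu}.
$$
We apply this with $H=F$ and with $H=r_0D^2u$, which yields the first choice of $E$.

For the second choice let $\mu=0$ and $\theta=1-(N+2)(\frac1q-\frac1p)>0$. By H\"older's inequality,
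$$
r^{N+2}\Big(r^{-N-2}\int_{I^*}r|D^2u|\Big)^p\leq Cr^{\theta p}\|D^2u\|^p_{L^q(I^*)}.
$$
Within one generation the sets $I^*$ have bounded overlap, and $p\geq q$. The sum over all $I\in\cD$ is therefore at most $C\|D^2u\|^p_{L^q}$. With either choice, \eqref{eq:allcubes} is bounded by the $p$-th power of the right hand side of \eqref{eq:main}.

\smallskip
\noindent STEP 4. From oscillations to derivatives.

For $I=Q'_r(z)$ let $\widetilde W_I=Q'_{2r}(z)\times(r/4,2r)\subset I^*$. For every $\ell$, the function $u-\ell$ solves the same equation as $u$ in \eqref{eq:chart}. We use the interior $L^p$ estimate in $\widetilde W_I$, with the $L^1$ norm of $u-\ell$ as the lower order term. Optimizing in $\ell$ gives
$$
\int_{W_I}x_N^\mu|D^{2,1}u|^p\leq C\,a(u,I)^p+C\int_{\widetilde W_I}x_N^\mu|F|^p.
$$
The sets $\widetilde W_I$, $I\in\cD$, have bounded overlap. Summing over $I$ and over the charts proves \eqref{eq:main}.
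\end{proof}

For functions on $\Omega\times\R$ and a space $X$ as above, we write $[u]_X$ for the supremum over $s\in\R$ of the norms of $u$ in $X(\Omega\times(s,s+1))$.

\begin{proof}[Proof of existence and of the estimates in Theorems \ref{teo:general} and \ref{teo:weighted}]
The case $p=2$, $\mu=0$ is Theorem \ref{teo:brezis}. In all the other cases $\mu>p-2$, so Corollary \ref{coro:decayB} applies.

Let $\beta\in\cB$, and let $u$ be a smooth function on $\overline\Omega\times\R$ satisfying the boundary condition, with $[u]_{W^{2,1}_{p,\mu}}<\infty$. On a time interval of length one we have, for every $\eps>0$,
$$
\|u\|_{L^p_\mu}+\|\nabla u\|_{L^p_\mu}\leq\eps\|D^{2,1}u\|_{L^p_\mu}+C_\eps\|u\|_{L^1}.
$$
This follows from Hardy's inequality in a thin layer along $\partial\Omega$ and from the usual interpolation inequality outside it. We apply \eqref{eq:main} to all time translates of $u$, and choose first $r_0$ and then $\eps$ small. After absorbing the second order terms we obtain
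\begin{equation}\label{eq:apriori}
[u]_{W^{2,1}_{p,\mu}}\leq C\big([\partial_tu-\Delta u]_{L^p_\mu}+[u]_{L^1}\big),
\end{equation}
with $C$ independent of $\beta$.

Let now $f\in C^\infty_c(\Omega_T)$. Extend $f$ by zero, solve \eqref{eq:P} for all $t>0$, and set $u=0$ for $t<0$. Then $u$ is bounded and smooth, with bounded derivatives. Hence \eqref{eq:apriori} and \eqref{eq:L1} give $\|u\|_{W^{2,1}_{p,\mu}(\Omega_T)}\leq C\|f\|_{L^p_\mu(\Omega_T)}$.

Finally, let $\beta$ be any law and let $f\in L^p_\mu(\Omega_T)$. The Yosida approximation $\gamma_k$ of $\beta$ is Lipschitz and nondecreasing, vanishes at $0$, and satisfies
\begin{equation}\label{eq:yosida}
\gamma_k(s)\in\beta\big(s-\gamma_k(s)/k\big).
\end{equation}
By mollification we find $\beta_k\in\cB$ with $|\beta_k-\gamma_k|\leq1/k$. Choose $f_k\in C^\infty_c(\Omega_T)$ converging to $f$ in $L^p_\mu$. The corresponding solutions $u_k$ are bounded in $W^{2,1}_{p,\mu}$, and hence in $W^{2,1}_q$ for some $q>1$. A subsequence converges weakly in these spaces, and strongly in $L^q(0,T;W^{1,q}(\Omega))$. Its limit $u$ satisfies the equation, the initial condition and the estimate.

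By the inequality $\|w\|_{L^q(\partial\Omega)}\leq\eps\|\nabla w\|_{L^q(\Omega)}+C_\eps\|w\|_{L^q(\Omega)}$, the traces of $u_k$ and $\nabla u_k$ converge in $L^q$. Along a further subsequence, $u_k\to u$ and $\gamma_k(u_k)\to-\partial_\nu u$ almost everywhere on $\partial\Omega\times(0,T)$. The graph $\beta$ is closed, so \eqref{eq:yosida} gives $-\partial_\nu u\in\beta(u)$.
\end{proof}

\begin{proof}[Proof of existence and of the estimate in Theorem \ref{teo:signorini}]
By Theorem \ref{teo:general} we may assume $2<p<4$. Extend $f$ by zero, and let $u$ be the solution given by Theorem \ref{teo:brezis} for all $t>0$, with $u=0$ for $t<0$. That theorem gives $[u]_{W^{2,1}_2}\leq C\|f\|_{L^2}$.

Choose exponents $2=p_0<p_1<\dots<p_k=p$ with $\frac1{p_j}-\frac1{p_{j+1}}<\frac1{N+2}$. By the parabolic Sobolev embedding, the norm in $W^{2,1}_{p_j}$ controls $u$ and $\nabla u$ in $L^{p_{j+1}}$. We apply Propositions \ref{prop:decayS} and \ref{prop:iteration} with exponent $p_{j+1}$, a fixed $r_0$, and the second choice of $E$ with $q=p_j$. This gives
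$$
[u]_{W^{2,1}_{p_{j+1}}}\leq C\big([u]_{W^{2,1}_{p_j}}+\|f\|_{L^p(\Omega_T)}\big).
$$
After $k$ steps we obtain \eqref{eq:MR}.
\end{proof}

\section{Optimality of the exponents}\label{sec:optimality}

Let $\sigma$ be a bounded, continuous, nondecreasing function on $\R$ such that $\sigma(0)=0$ and $\sigma(s)=1/|\log s|$ for small $s>0$. Let $(s_k)$ enumerate the rationals, and set
$$
\beta_*(s)=\sum_{k\geq1}2^{-k}\big(\sigma(s-s_k)-\sigma(-s_k)\big).
$$
This is a bounded continuous law. Since all the terms are nondecreasing, $\beta_*$ is not H\"older continuous on any interval.

\begin{lemma}\label{lemma:constant}
Let $0\leq\mu<p-2$, and let $u\in W^{2,1}_{p,\mu}(\Omega_T)$ satisfy $-\partial_\nu u=\beta_*(u)$. Then for almost every $t$ the trace of $u(\cdot,t)$ is locally constant on $\partial\Omega$.
\end{lemma}
\begin{proof}
We use boundary normal coordinates and fix $i<N$. For almost every value of $t$ and of the remaining variables, the restriction of $u$ to the half plane of the variables $(x_i,x_N)$ has second derivatives locally in $L^p_\mu$. By H\"older's inequality, their mean over a disc of radius $r$ centered in the closed half plane, intersected with that half plane, is $O(r^{-(2+\mu)/p})$. Since $2+\mu<p$, Morrey's growth lemma shows that the restriction is $C^{1,\alpha}$ up to the boundary, for some $\alpha>0$.

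Suppose that $\partial_iu\neq0$ at a boundary point of such a half plane. Then $x_i\mapsto u$ is locally invertible along the boundary line. The identity $\beta_*(u)=\partial_Nu$ makes $\beta_*$ H\"older continuous on an interval, which is false. Hence all the tangential derivatives of the trace vanish almost everywhere.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{teo:general} and \ref{teo:weighted}]
Choose $U\in C^\infty(\overline\Omega)$ with $\partial_\nu U=0$ and with a trace that is not locally constant. Let $u_K$ solve \eqref{eq:P} with $\beta=\beta_*$ and $f=K(U-t\Delta U)$. The difference $u_K-KtU$ is caloric, vanishes at $t=0$, and has normal derivative bounded by $\sup|\beta_*|$. By the energy estimate, its trace is bounded in $L^2(\partial\Omega\times(0,T))$ independently of $K$. For $K$ large, the conclusion of Lemma \ref{lemma:constant} therefore fails for $u_K$. Thus $u_K\notin W^{2,1}_{p,\mu}$ whenever $0\leq\mu<p-2$. This includes all $p>2$ with $\mu=0$.
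\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo:signorini}]
Choose boundary normal coordinates in which $x_1$ is, on $\partial\Omega$, the signed geodesic distance from a piece of hypersurface. Then $a^{11}=1+O(x_N)$ in \eqref{eq:chart}. Let $v=\text{Re}\,(x_1+ix_N)^{3/2}$. Since $\nabla v$ and $x_N\partial_{11}v$ are bounded, $\Delta v$ is bounded in the chart. Let $\chi\geq0$ be a smooth cutoff, supported in the chart and in $0<t<T$, with $\partial_N\chi=0$ on $\{x_N=0\}$ and $\chi=1$ near $x=0$, $t=T/2$. Then $u=\chi v$ satisfies \eqref{eq:Sig} and solves \eqref{eq:P} with a bounded source. Where $\chi=1$, the second derivatives of $u$ are of order $(x_1^2+x_N^2)^{-1/4}$, which is not in $L^4$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The stationary problem}

\begin{coro}\label{coro:elliptic}
Let $1<p\leq2$ and let $\beta$ be a boundary law. For every $f\in L^p(\Omega)$, the problem
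$$
u-\Delta u=f\quad\text{in }\Omega,\qquad-\partial_\nu u\in\beta(u)\quad\text{on }\partial\Omega
$$
has a unique solution $u\in W^{2,p}(\Omega)$, and $\|u\|_{W^{2,p}}\leq C(\Omega,p)\|f\|_{L^p}$. For $\beta=\beta_*$ there is a smooth $f$ whose solution belongs to $W^{2,p}(\Omega)$ for no $p>2$.
\end{coro}
\begin{proof}
The case $p=2$ is Theorem \ref{teo:brezis}. Let $p<2$. When $\beta\in\cB$ and $f$ is smooth, we regard $u$ as a function independent of time and apply \eqref{eq:apriori} with $\mu=0$. Testing the equation with $|u|^{p-2}u$ gives $\|u\|_{L^p}\leq\|f\|_{L^p}$, and the estimate follows. The general case is obtained through the approximation \eqref{eq:yosida}, as in Section \ref{sec:iteration}.

For the last assertion take $f=K(U-\Delta U)$, with $U$ as in Section \ref{sec:optimality}. The function $u-KU$ is bounded in $H^1(\Omega)$ independently of $K$. For $K$ large the trace of $u$ is not locally constant, and we conclude by Lemma \ref{lemma:constant}.
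\end{proof}

\subsection{The Signorini problem with general data}

An obstacle and a boundary flux can be prescribed together, as the trace and the normal derivative of a function $\Phi$. For a solution in $W^{2,1}_p$ to exist, it is clearly necessary that some function in this space satisfy the initial and boundary conditions. For $p<4$ this is also sufficient.

\begin{coro}\label{coro:data}
Let $1<p<4$, and let $\Phi,U\in W^{2,1}_p(\Omega_T)$ be such that $U-\Phi$ satisfies \eqref{eq:Sig}. For every $f\in L^p(\Omega_T)$ there is a unique $u\in W^{2,1}_p(\Omega_T)$ such that $\partial_tu-\Delta u=f$, $u(\cdot,0)=U(\cdot,0)$, and $u-\Phi$ satisfies \eqref{eq:Sig}. Moreover
$$
\|u\|_{W^{2,1}_p}\leq C\big(\|f\|_{L^p}+\|\Phi\|_{W^{2,1}_p}+\|U\|_{W^{2,1}_p}\big).
$$
\end{coro}
\begin{proof}
For $-T<t<0$ set $w_0(x,t)=(1+t/T)(U-\Phi)(x,-t)$. This function satisfies the Signorini conditions and vanishes at $t=-T$. Apply Theorem \ref{teo:signorini} on $(-T,T)$, with source $\partial_tw_0-\Delta w_0$ for $t<0$ and $f-\partial_t\Phi+\Delta\Phi$ for $t>0$. By uniqueness, the solution $w$ equals $w_0$ for $t<0$. Hence $u=w+\Phi$ has the required properties on $(0,T)$. Uniqueness follows from \eqref{eq:L1}.
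\end{proof}

\end{document}
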